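\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hper}{H_{\rm per}}
\newcommand{\Hbar}{\overline H}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of homogenization for periodic\\ Hamilton-Jacobi equations with a local defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Achdou and Le Bris identified the homogenized limit of a stationary convex Hamilton-Jacobi equation whose Hamiltonian is periodic outside a bounded set. The limit solves the usual effective equation away from the origin and satisfies an effective Dirichlet condition at the origin. We give a short proof of their theorem under its original assumptions. One explicit truncation provides a bounded subcorrector for every slope, and the rest follows by using mollified subsolutions as test-functions. The argument also covers defects that merely vanish at infinity.
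\end{abstract}

\section{Introduction}\label{sec:intro}

This note concerns the limit as $\eps\to0$ of the equation
\[
\alpha\,u_\eps+H\Bigl(\frac x\eps,Du_\eps\Bigr)=0\quad\text{in }\R^d,
\]
where $H$ is convex and coercive in the momentum, and agrees with a periodic Hamiltonian $\Hper$ outside a bounded region, the \emph{defect}.

The purely periodic problem was solved by Lions, Papanicolaou and Varadhan \cite{LPV}, and Evans \cite{Evans} introduced the perturbed test-function method that we use below. Local defects were studied for linear elliptic equations by Blanc, Le Bris and Lions \cite{BLL}. For Hamilton-Jacobi equations, Lions and Souganidis showed that a repulsive defect leaves the limit unchanged; see the account of their work in \cite{ALB1}. Stability results of this kind were later obtained by variational methods by Braides, Dal Maso and Le Bris \cite{BDL}. The general case is the theorem of Achdou and Le Bris \cite{ALB1}: the defect survives in the limit through a single constant $E$, which acts as a Dirichlet datum at the origin. The limit problem is a stratified problem in the sense of \cite{BH,BC}.

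\medskip

The hard part of \cite{ALB1} is the supersolution condition at the origin. It is derived there from exact correctors in the whole space, attached to piecewise affine test-functions. Their construction requires a growth estimate at infinity for an ergodic function $w$, an escape estimate for optimal trajectories, and Dirichlet problems in large balls. Several cases must then be distinguished according to the slope of the test-function. In a later article on planar defects concentrated along a line or a half-line, the same authors simplified this step by replacing correctors with subcorrectors, assembled from $w$ and the correctors of a tangential cell problem; see the outline in \cite[Section 3.2]{ALB2}. That is the closest earlier work, and the idea of using subcorrectors is theirs.

The present proof rests on two further simplifications. First, if $\chi_p$ is a periodic corrector and $T$ is a suitable bounded truncation of the identity, then
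\begin{equation}\label{eq:formula}
\psi_p(y)=\chi_p(y)+T\bigl(w(y)-p\cdot y-\chi_p(y)\bigr)
\end{equation}
is a \emph{bounded} subcorrector at the level $\max(E,\Hbar(p))$, for \emph{every} slope $p$. This is exactly the level that appears in the limit problem. The origin is therefore handled by the same computation as any other point, with the original test-function and with no information on $w$ at infinity. Second, each appeal to a comparison theorem (with state constraints, with Dirichlet data, or for the limit problem) is replaced by a direct test against a mollified subsolution. The only results we quote are those needed to define the objects in the theorem, and three elementary properties of viscosity subsolutions.

The tools themselves are not new. Formula \eqref{eq:formula} is a smooth two-sided variant of the minimum of subsolutions that serves as a lower barrier in \cite[Section 2.3]{ALB1}. Mollifying and combining subsolutions is standard for convex Hamiltonians \cite{BCD,FS}. In weak KAM language, $E$ is the Ma\~n\'e (or free) critical value of $H$; compare \cite{FM}. This value and the critical value for bounded subsolutions are studied for local perturbations of periodic Hamiltonians, in connection with the vanishing discount problem, by Capuzzo-Dolcetta and Davini \cite{CDD} and by Davini \cite{Davini}. Proposition~\ref{prop:sub} below belongs to that circle of ideas, and we claim no priority for it as a statement about critical values. Our contribution is the resulting proof of the homogenization theorem.

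\medskip

Sections~\ref{sec:setting} and~\ref{sec:main} give the assumptions and the theorem. Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:comments}, which is not needed for it, determines when the defect is visible in the limit and treats defects without compact support.

\subsection{Setting and assumptions}\label{sec:setting}

The assumptions are those of \cite{ALB1}. We write $B_R$ for the open ball of radius $R$ centered at the origin. Let $A$ be a compact metric space and
\[
H(y,p)=\max_{a\in A}\bigl(-p\cdot f(y,a)-\ell(y,a)\bigr),
\]
where $f:\R^d\times A\to\R^d$ and $\ell:\R^d\times A\to\R$ are continuous, with $|f|\le M_f$ and $|\ell|\le M_\ell$. Uniformly in $a$, the map $f(\cdot,a)$ is $L_f$-Lipschitz and $\ell(\cdot,a)$ has a nondecreasing modulus of continuity $\omega_\ell$. There is $r_f>0$ such that $B_{r_f}\subset f(y,A)$ for all $y$. Finally, for $|y|>R_0$, the data $f$ and $\ell$ agree with functions that are $\Z^d$-periodic in $y$, whose Hamiltonian we call $\Hper$. Consequently $H(y,\cdot)$ is convex, and
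\begin{gather}
H(y,p)\ge r_f|p|-M_\ell,\qquad H(y,0)\le M_\ell,\label{eq:coercive}\\
|H(y,p)-H(z,q)|\le M_f|p-q|+L_f|p|\,|y-z|+\omega_\ell(|y-z|),\label{eq:continuous}\\
H(y,\cdot)=\Hper(y,\cdot)\quad\text{if }|y|>R_0.\label{eq:local}
\end{gather}
Translating by large integer vectors shows that $\Hper$ is also convex in $p$ and satisfies \eqref{eq:coercive}--\eqref{eq:continuous}. The theorem involves three classical objects.

\paragraph{The oscillating problem.}
Fix $\alpha>0$. For $\eps>0$, the equation
\begin{equation}\label{eq:eps}
\alpha\,u_\eps+H\Bigl(\frac x\eps,Du_\eps\Bigr)=0\quad\text{in }\R^d
\end{equation}
has a unique viscosity solution in ${\rm BUC}(\R^d)$, and $\alpha|u_\eps|\le M_\ell$; see \cite[Chapter III]{BCD}.

\paragraph{The effective Hamiltonian.}
For $p\in\R^d$, there is a unique number $\Hbar(p)$ for which
\begin{equation}\label{eq:cell}
\Hper(y,p+D\chi_p)=\Hbar(p)\quad\text{in }\R^d
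\end{equation}
has a periodic Lipschitz viscosity solution $\chi_p$; we fix one such solution. The function $\Hbar$ is convex and $M_f$-Lipschitz, and $\Hbar(p)\ge r_f|p|-M_\ell$; see \cite{LPV}.

\paragraph{The effective Dirichlet datum.}
For $R>0$, there is a unique number $E^R$ for which the state-constrained problem
\begin{equation}\label{eq:sc}
H(y,Dw^R)\le E^R\quad\text{in }B_R,\qquad H(y,Dw^R)\ge E^R\quad\text{in }\overline{B_R}
\end{equation}
has a viscosity solution $w^R\in C(\overline{B_R})$; see \cite{Soner,CDL}. The second inequality means that $H(y,D\varphi(y))\ge E^R$ whenever $\varphi\in C^1(\R^d)$ and $w^R-\varphi$ has a local minimum at $y$ relative to $\overline{B_R}$. As in \cite{ALB1}, we set
\[
E=\lim_{R\to\infty}E^R .
\]
The existence of this limit is proved again in Proposition~\ref{prop:E}.

\subsection{The main result}\label{sec:main}

\begin{theorem}[Achdou and Le Bris {\cite[Theorem 1.1]{ALB1}}]\label{thm:main}
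There is exactly one function $u\in{\rm BUC}(\R^d)$ with the three properties below, and $u_\eps\to u$ locally uniformly as $\eps\to0$.
\begin{enumerate}
\item In the viscosity sense,
\begin{equation}\label{eq:lim}
\alpha\,u+\Hbar(Du)=0\quad\text{in }\R^d\setminus\{0\}.
\end{equation}
\item We have
\begin{equation}\label{eq:dir}
\alpha\,u(0)+E\le0,
\end{equation}
and, for every $\phi\in C^1(\R^d)$ such that $0$ is a local maximum point of $u-\phi$,
\begin{equation}\label{eq:sub0}
\alpha\,u(0)+\Hbar(D\phi(0))\le0.
\end{equation}
\item For every $\phi\in C^1(\R^d)$ such that $0$ is a local minimum point of $u-\phi$,
\begin{equation}\label{eq:super0}
\alpha\,u(0)+\max\bigl(E,\Hbar(D\phi(0))\bigr)\ge0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:def}
We call a bounded continuous function a \emph{subsolution of the limit problem} if it is a viscosity subsolution of \eqref{eq:lim} and has property 2. Equivalently, it is a viscosity subsolution of $\alpha u+\Hbar(Du)=0$ in all of $\R^d$ and satisfies \eqref{eq:dir}. We call it a \emph{supersolution of the limit problem} if it is a viscosity supersolution of \eqref{eq:lim} and has property 3. Properties 1--3 say that $u$ is both.
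\end{remark}

\section{Homogenization of (\ref{eq:eps}): the proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use the following textbook facts \cite[Chapter II]{BCD}.
\begin{itemize}
\item[(V1)] A continuous viscosity subsolution of $|Dv|\le L$, in a ball or in $\R^d$, is $L$-Lipschitz there.
\item[(V2)] A Lipschitz viscosity subsolution satisfies its inequality almost everywhere.
\item[(V3)] Viscosity subsolutions are stable under locally uniform convergence of the functions and of the Hamiltonians.
\end{itemize}
As usual, the extremum in a viscosity test may be assumed strict, by adding $\pm|x-x_0|^2$ to the test-function. If continuous functions converge locally uniformly to a function with a strict local maximum (minimum) at $x_0$, they have local maxima (minima) at points tending to $x_0$.

Let $\rho_\delta$ be a smooth probability density supported in $B_\delta$. If $v$ is $L$-Lipschitz, then $\rho_\delta*v$ is smooth and $|\rho_\delta*v-v|\le L\delta$.

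\begin{lemma}\label{lem:moll}
Let $G(x,q)$ be continuous, and convex in $q$. Let $g$ be continuous, and let $v$ be $L$-Lipschitz on $\R^d$ with $G(z,Dv(z))\le g(z)$ for almost every $z$. If $|G(x,q)-G(z,q)|\le\eta$ whenever $|x-z|\le\delta$ and $|q|\le L$, then
\[
G\bigl(x,D(\rho_\delta*v)(x)\bigr)\le(\rho_\delta*g)(x)+\eta\quad\text{for every }x\in\R^d.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, the left side is at most $\int G(x,Dv(z))\rho_\delta(x-z)\,dz$, and $G(x,Dv(z))\le g(z)+\eta$ for almost every $z$ with $|x-z|\le\delta$.
\end{proof}

When $G(x,q)$ is $H(x,p+q)$ or $\Hper(x,p+q)$ with $p$ fixed, \eqref{eq:continuous} allows us to take $\eta\to0$ as $\delta\to0$. When $G=\Hbar$, we can take $\eta=0$.

By \eqref{eq:coercive}, (V1) and the bound $\alpha|u_\eps|\le M_\ell$, every $u_\eps$ is Lipschitz with constant $L_0=2M_\ell/r_f$. By the Arzel\`a-Ascoli theorem, every sequence $\eps\to0$ has a subsequence along which $u_\eps$ converges locally uniformly to a bounded Lipschitz function. In Sections~\ref{sec:subsol} and~\ref{sec:supersol}, $u$ denotes such a limit, and $\eps\to0$ along the corresponding subsequence.

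\paragraph{The strategy of proof.}
There are four steps.
\begin{enumerate}
\item We show that $H(y,Dw)\le E$ has a Lipschitz subsolution in the whole space.
\item We use a mollification of $u_\eps$ to test $w^R$ and $\chi_p$. This shows that $u$ is a subsolution of the limit problem.
\item We use mollifications of $\chi_p$ and of \eqref{eq:formula} to test $u_\eps$. This shows that $u$ is a supersolution.
\item We compare any subsolution with any supersolution by mollifying the former and using it to test the latter.
\end{enumerate}

\subsection{The ergodic constant of the defect}\label{sec:E}

For any $\varphi\in C^1(\R^d)$, the function $w^R-\varphi$ attains its minimum over $\overline{B_R}$. Hence \eqref{eq:sc} gives
\begin{equation}\label{eq:test}
E^R\le\max_{|y|\le R}H(y,D\varphi(y))\quad\text{for all }\varphi\in C^1(\R^d).
\end{equation}

\begin{proposition}\label{prop:E}
The limit $E=\lim_{R\to\infty}E^R$ exists and is finite, and there is a Lipschitz function $w$ on $\R^d$ such that $H(y,Dw)\le E$ almost everywhere.
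\end{proposition}

\begin{proof}
Taking $\varphi=0$ in \eqref{eq:test} gives $E^R\le M_\ell$. By \eqref{eq:coercive}, (V1) and (V2), it follows that $w^R$ is $L_0$-Lipschitz and that $E^R\ge-M_\ell$. Choose $R_n\to\infty$ such that $E^{R_n}\to E_*:=\liminf_{R\to\infty}E^R$ and $w^{R_n}-w^{R_n}(0)$ converges locally uniformly to a Lipschitz function $w$. By (V3) and (V2), $H(y,Dw)\le E_*$ almost everywhere. Now take $\varphi=\rho_\delta*w$ in \eqref{eq:test} and let $\delta\to0$. Lemma~\ref{lem:moll} yields $E^R\le E_*$ for every $R$, so $E^R\to E_*$.
\end{proof}

\subsection{The function $u$ is a subsolution of (\ref{eq:lim}) and satisfies (\ref{eq:dir})--(\ref{eq:sub0})}\label{sec:subsol}

\begin{proposition}\label{prop:subsol}
The function $u$ is a subsolution of the limit problem.
\end{proposition}

\begin{proof}
Set $\tilde u_\eps=\rho_{\eps^2}*u_\eps$, so that $\tilde u_\eps\to u$ locally uniformly. By (V2) and Lemma~\ref{lem:moll}, applied with $G(x,q)=H(x/\eps,q)$ and $g=-\alpha u_\eps$,
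\begin{equation}\label{eq:smooth}
H\Bigl(\frac x\eps,D\tilde u_\eps(x)\Bigr)\le-\alpha\,\tilde u_\eps(x)+\eta_\eps\quad\text{for all }x\in\R^d,
\end{equation}
where $\eta_\eps=L_fL_0\eps+\omega_\ell(\eps)\to0$.

Take $\varphi(y)=\eps^{-1}\tilde u_\eps(\eps y)$ in \eqref{eq:test}. By \eqref{eq:smooth},
\[
E^R\le-\alpha\min_{|x|\le\eps R}\tilde u_\eps(x)+\eta_\eps .
\]
Letting $\eps\to0$ and then $R\to\infty$ gives \eqref{eq:dir}.

Next, let $\phi\in C^1(\R^d)$ be such that $u-\phi$ has a strict local maximum at $x_0\ne0$, and set $p=D\phi(x_0)$. Since $\chi_p$ is bounded, $\tilde u_\eps-\phi-\eps\chi_p(\cdot/\eps)$ has a local maximum at a point $x_\eps\to x_0$. In other words, $y\mapsto\chi_p(y)-\eps^{-1}(\tilde u_\eps-\phi)(\eps y)$ has a local minimum at $y_\eps=x_\eps/\eps$. For small $\eps$ we have $|y_\eps|>R_0$, so \eqref{eq:cell}, \eqref{eq:local}, \eqref{eq:continuous} and \eqref{eq:smooth} give
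\[
\Hbar(p)\le\Hper\bigl(y_\eps,\,p+D\tilde u_\eps(x_\eps)-D\phi(x_\eps)\bigr)
\le-\alpha\,\tilde u_\eps(x_\eps)+\eta_\eps+M_f|p-D\phi(x_\eps)|.
\]
In the limit, $\alpha u(x_0)+\Hbar(p)\le0$. Thus $u$ is a subsolution of \eqref{eq:lim}.

Finally, $\alpha u+\Hbar(Du)\le0$ almost everywhere by (V2). By Lemma~\ref{lem:moll}, $\rho_\delta*u$ satisfies the same inequality at every point. By (V3), $u$ is a viscosity subsolution in all of $\R^d$, which includes \eqref{eq:sub0}.
\end{proof}

\subsection{The function $u$ is a supersolution of (\ref{eq:lim}) and satisfies (\ref{eq:super0})}\label{sec:supersol}

\begin{proposition}\label{prop:sub}
For every $p\in\R^d$, there is a bounded Lipschitz function $\psi_p$ such that
\[
H(y,p+D\psi_p)\le\max\bigl(E,\Hbar(p)\bigr)\quad\text{almost everywhere in }\R^d.
\]
\end{proposition}

\begin{proof}
Let $h(y)=w(y)-p\cdot y-\chi_p(y)$, with $w$ given by Proposition~\ref{prop:E}. Choose a bounded function $T\in C^1(\R)$ with $0\le T'\le1$ on $\R$ and $T'=1$ on the compact set $h(\overline{B_{R_0}})$. The function $\psi_p=\chi_p+T(h)$ is bounded and Lipschitz. Wherever $w$ and $\chi_p$ are differentiable,
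\[
p+D\psi_p=\theta\,Dw+(1-\theta)(p+D\chi_p),\qquad\text{with }\theta=T'(h)\in[0,1].
\]
If $|y|\le R_0$, then $\theta=1$, and $H(y,p+D\psi_p)=H(y,Dw)\le E$ almost everywhere. If $|y|>R_0$, then convexity, \eqref{eq:local}, \eqref{eq:cell} and (V2) give, almost everywhere,
\[
H(y,p+D\psi_p)\le\theta\,H(y,Dw)+(1-\theta)\,\Hper(y,p+D\chi_p)\le\theta E+(1-\theta)\Hbar(p).\qedhere
\]
\end{proof}

\begin{remark}
Gluing $w$ to $p\cdot y+\chi_p$ with a spatial cut-off $\zeta(y)$ would add the term $h\,D\zeta$ to the gradient. This term need not be small, because $h$ may grow linearly. Truncating the \emph{values} of $h$ creates no such term, which is why the growth of $w$ plays no role.
\end{remark}

\begin{proposition}\label{prop:supersol}
The function $u$ is a supersolution of the limit problem.
\end{proposition}

\begin{proof}
Let $\phi\in C^1(\R^d)$ be such that $u-\phi$ has a strict local minimum at $x_0$, and set $p=D\phi(x_0)$. Define
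\[
(K,\psi,c)=\begin{cases}
\bigl(\Hper,\ \chi_p,\ \Hbar(p)\bigr)&\text{if }x_0\ne0,\\[2pt]
\bigl(H,\ \psi_p,\ \max(E,\Hbar(p))\bigr)&\text{if }x_0=0.
\end{cases}
\]
We must show that $\alpha u(x_0)+c\ge0$. The function $\psi$ is bounded and Lipschitz, and $K(y,p+D\psi)\le c$ almost everywhere. By Lemma~\ref{lem:moll}, $\tilde\psi_\eps=\rho_\eps*\psi$ satisfies $K(y,p+D\tilde\psi_\eps(y))\le c+o(1)$ as $\eps\to0$, uniformly in $y$.

Since $|\tilde\psi_\eps|\le\sup|\psi|$, the function $u_\eps-\phi-\eps\tilde\psi_\eps(\cdot/\eps)$ has a local minimum at a point $x_\eps\to x_0$. Put $y_\eps=x_\eps/\eps$. For small $\eps$ we have $H(y_\eps,\cdot)=K(y_\eps,\cdot)$, by \eqref{eq:local} if $x_0\neq0$ and by definition if $x_0=0$. Hence \eqref{eq:eps} and \eqref{eq:continuous} give
\begin{align*}
0&\le\alpha\,u_\eps(x_\eps)+K\bigl(y_\eps,D\phi(x_\eps)+D\tilde\psi_\eps(y_\eps)\bigr)\\
&\le\alpha\,u_\eps(x_\eps)+c+M_f|D\phi(x_\eps)-p|+o(1).
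\end{align*}
It remains to let $\eps\to0$.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:end}

\begin{proposition}\label{prop:comp}
If $v$ is a subsolution and $V$ is a supersolution of the limit problem, then $v\le V$.
\end{proposition}

\begin{proof}
The function $v$ is a bounded subsolution in all of $\R^d$ and $\Hbar$ is coercive, so $v$ is $L$-Lipschitz for some $L$, by (V1). For $\delta>0$, let
\[
\phi(x)=(\rho_\delta*v)(x)-\delta\Bigl(\sqrt{1+|x|^2}+L+\frac{M_f}\alpha\Bigr).
\]
By (V2), Lemma~\ref{lem:moll} and the $M_f$-Lipschitz continuity of $\Hbar$, we have $\alpha\phi+\Hbar(D\phi)\le0$ everywhere. Since $\phi\le v$, we also have $\alpha\phi(0)+E\le0$.

The function $V-\phi$ tends to $+\infty$ at infinity, so it has a global minimum point $x_0$. Let $c=\Hbar(D\phi(x_0))$ if $x_0\ne0$, and $c=\max(E,\Hbar(D\phi(0)))$ if $x_0=0$. The supersolution property and the two inequalities for $\phi$ give
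\[
\alpha V(x_0)\ge-c\ge\alpha\phi(x_0).
\]
Thus $V\ge\phi$ on $\R^d$. Letting $\delta\to0$ gives $V\ge v$.
\end{proof}

By Propositions~\ref{prop:subsol} and~\ref{prop:supersol}, every subsequential limit of $u_\eps$ is a bounded Lipschitz function with properties 1--3. By Proposition~\ref{prop:comp}, at most one function in ${\rm BUC}(\R^d)$ has these properties. The whole family therefore converges locally uniformly to that function, and Theorem~\ref{thm:main} is proved.\qed

\section{Comments and extensions}\label{sec:comments}

\subsection{When the defect is visible in the limit}

Without a defect, the homogenized limit is the constant $-\Hbar(0)/\alpha$. The cases $E\le\min\Hbar$ and $E>\Hbar(0)=\min\Hbar$ are discussed in \cite[Section 1.2]{ALB1}. The following statement covers all cases.

\begin{proposition}
The limit $u$ satisfies $\alpha u(0)=-\max(E,\Hbar(0))$. It is identically equal to $-\Hbar(0)/\alpha$ if and only if $E\le\Hbar(0)$.
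\end{proposition}

\begin{proof}
Let $c=\max(E,\Hbar(0))$. The constant $-c/\alpha$ is a subsolution of the limit problem, and the constant $-\Hbar(0)/\alpha$ is a supersolution. Proposition~\ref{prop:comp} gives $-c\le\alpha u\le-\Hbar(0)$. Together with \eqref{eq:dir}, this implies both assertions.
\end{proof}

\subsection{Defects without compact support}

The possibility of relaxing the compact support assumption is raised in \cite[Section 3.2.1]{ALB1}. The proof above needs no rate of decay and no sign condition.

\begin{proposition}
Let $H$ and $\Hper$ be two Hamiltonians as in Section~\ref{sec:setting}, the second one periodic, but replace the agreement of their data for $|y|>R_0$ by
\begin{equation}\label{eq:decay}
\lim_{|y|\to\infty}\ \sup_{|q|\le L}|H(y,q)-\Hper(y,q)|=0\quad\text{for every }L>0.
\end{equation}
Then Theorem~\ref{thm:main} still holds, with the same definitions of $\Hbar$ and $E$.
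\end{proposition}

\begin{proof}
Property \eqref{eq:local} was used three times. In Propositions~\ref{prop:subsol} and~\ref{prop:supersol}, it was applied at points $y_\eps=x_\eps/\eps$ with $x_\eps\to x_0\ne0$, and at momenta bounded uniformly in $\eps$. Since $|y_\eps|\to\infty$, \eqref{eq:decay} gives the same inequalities up to an additional $o(1)$.

The third use was in Proposition~\ref{prop:sub}. Given $p$ and $\eta>0$, choose $R_0$ such that $H(y,q)\le\Hper(y,q)+\eta$ for $|y|>R_0$ and $|q|\le|p|+\|D\chi_p\|_\infty$. The same construction gives a bounded Lipschitz function $\psi_p$ with $H(y,p+D\psi_p)\le\max(E,\Hbar(p))+\eta$ almost everywhere. The proof of Proposition~\ref{prop:supersol} then yields $\alpha u(0)+\max(E,\Hbar(D\phi(0)))\ge-\eta$. Since $\eta$ is arbitrary, \eqref{eq:super0} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALB1} Y.~Achdou and C.~Le Bris, \emph{Homogenization of some periodic Hamilton-Jacobi equations with defects}, Comm. Partial Differential Equations 48 (2023); arXiv:2211.16157. Section numbers refer to the arXiv version.

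\bibitem{ALB2} Y.~Achdou and C.~Le Bris, \emph{Homogenization of Hamilton-Jacobi equations with defects leading to stratified problems}, arXiv:2412.07280 (2024).

\bibitem{BCD} M.~Bardi and I.~Capuzzo-Dolcetta, \emph{Optimal Control and Viscosity Solutions of Hamilton-Jacobi-Bellman Equations}, Birkh\"auser, 1997.

\bibitem{BC} G.~Barles and E.~Chasseigne, \emph{On Modern Approaches of Hamilton-Jacobi Equations and Control Problems with Discontinuities}, Birkh\"auser, 2024.

\bibitem{BLL} X.~Blanc, C.~Le Bris and P.-L.~Lions, \emph{A possible homogenization approach for the numerical simulation of periodic microstructures with defects}, Milan J. Math. 80 (2012), 351--367.

\bibitem{BDL} A.~Braides, G.~Dal Maso and C.~Le Bris, \emph{A variational approach to the stability in the homogenization of some Hamilton-Jacobi equations}, arXiv:2411.07756 (2024).

\bibitem{BH} A.~Bressan and Y.~Hong, \emph{Optimal control problems on stratified domains}, Netw. Heterog. Media 2 (2007), 313--331.

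\bibitem{CDD} I.~Capuzzo-Dolcetta and A.~Davini, \emph{On the vanishing discount approximation for compactly supported perturbations of periodic Hamiltonians: the 1d case}, Comm. Partial Differential Equations 48 (2023), 576--622.

\bibitem{CDL} I.~Capuzzo-Dolcetta and P.-L.~Lions, \emph{Hamilton-Jacobi equations with state constraints}, Trans. Amer. Math. Soc. 318 (1990), 643--683.

\bibitem{Davini} A.~Davini, \emph{Vanishing discount selection for constant-sign local perturbations of periodic Hamiltonians}, arXiv:2610.04149 (2026).

\bibitem{Evans} L.~C.~Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

\bibitem{FM} A.~Fathi and E.~Maderna, \emph{Weak KAM theorem on non compact manifolds}, NoDEA Nonlinear Differential Equations Appl. 14 (2007), 1--27.

\bibitem{FS} A.~Fathi and A.~Siconolfi, \emph{PDE aspects of Aubry-Mather theory for quasiconvex Hamiltonians}, Calc. Var. Partial Differential Equations 22 (2005), 185--228.

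\bibitem{LPV} P.-L.~Lions, G.~Papanicolaou and S.~R.~S.~Varadhan, \emph{Homogenization of Hamilton-Jacobi equations}, unpublished manuscript, 1987.

\bibitem{Soner} H.~M.~Soner, \emph{Optimal control with state-space constraint I}, SIAM J. Control Optim. 24 (1986), 552--561.

\end{thebibliography}

\end{document}
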